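\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=18mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\avg}{\frac1{2\pi}\int_0^{2\pi}}
\newtheorem{theorem}{Theorem}

\title[An isoperimetric inequality for spectrograms]{An isoperimetric inequality for spectrograms with arbitrary windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a sharp isoperimetric inequality for spectrograms in which the window, an orthonormal family of signals and a convex set are all free. Up to symmetries, the only optimizers are the Gaussian, the first Hermite functions and the disc. It follows that, among all windows and all convex sets of given perimeter, Daubechies' localization operator minimizes the distance of every eigenvalue from $1$, up to a polynomial factor. We also show that the Gaussian window uniquely minimizes the area-law coefficient of concave spectral functionals on large discs. The proofs rest on a new uncertainty principle for convex functions.
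\end{abstract}
\maketitle

\section{Statement and proof of the main result}
Our notation is that of \cite{G}. For $f,g\in L^2(\R^d)$ and $z=(x,\omega)\in\R^{2d}$, set
\[
 \pi(z)g(t)=e^{2\pi i\omega\cdot t}g(t-x),\qquad V_gf(z)=\langle f,\pi(z)g\rangle .
\]
The Hermite functions are denoted by $h_\alpha$, with $h_0=\varphi=2^{d/4}e^{-\pi|t|^2}$, and the fractional Fourier transform is given by $\F_\theta h_\alpha=e^{-i|\alpha|\theta}h_\alpha$. Unless otherwise stated $d=1$. We write $B_R$ for the centered disc of radius $R$, and $e_\theta=(\cos\theta,\sin\theta)$.

If $\|g\|_2=1$ and $\Omega\subset\R^2$ is bounded and measurable, the form $\int_\Omega|V_gf|^2$ defines the localization operator $T^g_\Omega$. It has trace $|\Omega|$ and eigenvalues $1\ge\lambda_0\ge\lambda_1\ge\dots\ge0$. Daubechies~\cite{Da} showed that $T^\varphi_{B_R}$ has the eigenfunctions $h_k$, and that
\begin{equation}\label{daub}
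 1-\lambda_k(T^\varphi_{B_R})=\varepsilon_k(\pi R^2),\qquad\text{where }\ \varepsilon_k(t)=e^{-t}\sum_{j=0}^k\frac{t^j}{j!}.
\end{equation}

The pair formed by the Gaussian and the disc is known to be optimal when one of its two members is held fixed. For the Gaussian window, Nicola and Tilli~\cite{NT} proved that the disc maximizes $\lambda_0$ among sets of given measure; see \cite{DP,Ab2} for sums of eigenvalues. For the centered ball, Nicola~\cite{N} proved that the Gaussian maximizes the concentration of $|V_ff|^2$, by reducing the problem to a theorem of Lieb and Ostrover~\cite{LO}. The argument of \cite{NT} needs the analyticity provided by the Gaussian window, and that of \cite{N} needs the symmetry of the ball.

Here the window and the set vary together, and the size of the set is measured by its perimeter. We prove that, for every convex body $\Omega\subset\R^2$ of perimeter $2\pi R$, every normalized window $g$ and every orthonormal family $f_0,\dots,f_{K-1}$,
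\begin{equation}\label{iso}
 \sum_{k<K}\int_{\R^2}\Per\bigl(\conv(\Omega\cup\{z\})\bigr)|V_gf_k(z)|^2\dd z
 \ge\sum_{k<K}\int_{\R^2}\Per\bigl(\conv(B_R\cup\{z\})\bigr)|V_\varphi h_k(z)|^2\dd z .
\end{equation}
In Section~\ref{sec3} we deduce that, with an absolute constant $c>0$,
\begin{equation}\label{eig}
 1-\lambda_k(T^g_\Omega)\ge \frac{c}{(1+R)^{5}}\,\bigl(1-\lambda_k(T^\varphi_{B_R})\bigr)\qquad\text{for every }k\ge0 .
\end{equation}
When $k\le\kappa\pi R^2$ with $\kappa<1$ fixed, the right-hand side is exponentially small in $R^2$. Thus \eqref{eig} determines the best exponential rate, over all windows and all such sets, for every eigenvalue before the plunge region. The plunge region itself is treated in Theorem~\ref{plunge}.

Inequality \eqref{iso} is a special case of the following result. We write $\bar b$ for the mean of a function $b$ on $[0,2\pi]$.

\begin{theorem}\label{main}
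Let $\psi:\R\to[0,\infty)$ be convex, nonconstant and of at most polynomial growth. Let $b:[0,2\pi]\to\R$ be bounded and measurable, and put
\[
 \sigma_b(z)=\avg\psi\bigl(z\cdot e_\theta-b(\theta)\bigr)\dd\theta .
\]
For every $g\in L^2(\R)$ with $\|g\|_2=1$ and every orthonormal family $f_0,\dots,f_{K-1}$ in $L^2(\R)$,
\begin{equation}\label{mainineq}
 \sum_{k<K}\int_{\R^2}\sigma_b\,|V_gf_k|^2\dd z\ge\sum_{k<K}\int_{\R^2}\sigma_{\bar b}\,|V_\varphi h_k|^2\dd z .
\end{equation}

The two sides are equal precisely when there are $z_0,z_1\in\R^2$ such that $g$ is a multiple of $\pi(z_0)\varphi$, the $f_k$ span the same space as $\pi(z_1)h_0,\dots,\pi(z_1)h_{K-1}$, and $b(\theta)=\bar b+(z_1-z_0)\cdot e_\theta$ a.e.
\end{theorem}

To obtain \eqref{iso}, take $\psi(t)=t_+$ and let $b$ be the support function of $\Omega$. By Cauchy's perimeter formula, $\bar b=R$ and $\Per(\conv(\Omega\cup\{z\}))=2\pi R+2\pi\sigma_b(z)$. The last equality condition then says that $\Omega$ is the disc with center $z_1-z_0$.

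\begin{proof}
We combine three ingredients. The first is new and is proved in Section~\ref{sec2}; the other two are classical.

\begin{itemize}
\item[(a)] Let $\Psi\ge0$ be convex on $\R^n$, of at most polynomial growth, and let $\mathbf b:[0,2\pi]\to\R^n$ be bounded and measurable. By Theorem~\ref{convex}, every normalized $f\in L^2(\R^n)$ satisfies
\[
 \avg\int_{\R^n}\Psi(x-\mathbf b(\theta))|\F_\theta f(x)|^2\dd x\dd\theta\ge\int_{\R^n}\Psi(x-\bar{\mathbf b})\varphi(x)^2\dd x .
\]

\item[(b)] For every Borel function $\chi\ge0$ on $\R$,
\begin{equation}\label{marg}
 \int_{\R^2}\chi(z\cdot e_\theta)|V_gf(z)|^2\dd z=\iint\chi(s-t)\,|\F_\theta f(s)|^2|\F_\theta g(t)|^2\dd s\dd t .
\end{equation}
For $\theta=0$ this is Plancherel's theorem in $\omega$. The general case follows from the covariance formula $|V_{\F_\theta g}\F_\theta f(x,\omega)|=|V_gf(xe_\theta+\omega e_{\theta+\pi/2})|$.

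\item[(c)] An orthonormal family can be encoded in a single function of a matrix. This is the correspondence between free fermions and Hermitian matrices \cite{HC,BIPZ}. Identify the Hermitian $K\times K$ matrices, with scalar product $\Tr XY$, with $\R^{K^2}$. For antisymmetric $F\in L^2(\R^K)$ put
\[
 JF(X)=c_K\,\frac{F(\mu_1,\dots,\mu_K)}{\prod_{i<j}(\mu_j-\mu_i)},
\]
where the $\mu_i$ are the eigenvalues of $X$. By Weyl's integration formula, $J$ is an isometry for a suitable $c_K>0$.

The formula for the radial part of the Laplacian gives $\Delta JF=J\Delta F$, for smooth $F$, wherever the eigenvalues are distinct. If $F$ is a Slater determinant of Hermite functions, then $JF$ is a polynomial times $\varphi$, so this identity holds everywhere. These determinants form an orthonormal basis of the antisymmetric functions. Hence $J$ intertwines the unitary groups generated by $-\Delta/(4\pi)+\pi|x|^2$ on the two spaces, and $|\F_\theta JF|=|J\F_\theta F|$.

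Now let $F=(K!)^{-1/2}\det[f_k(\mu_i)]$. Then $\F_\theta F$ is the Slater determinant of the functions $\F_\theta f_k$, and therefore
\begin{equation}\label{slater}
 \int\Tr\chi(X)\,|\F_\theta JF(X)|^2\dd X=\sum_{k<K}\int_\R\chi(s)|\F_\theta f_k(s)|^2\dd s .
\end{equation}
If $f_k=\pi(x_1,\omega_1)h_k$ for $k<K$, the Vandermonde identity shows that $JF$ is a multiple of
\begin{equation}\label{coh}
 \exp\bigl(2\pi(x_1+i\omega_1)\Tr X-\pi\Tr X^2\bigr).
\end{equation}
In particular $|JF|=\varphi$ when $f_k=h_k$.
\end{itemize}

On $\R^{K^2}\times\R$ consider
\[
 \Psi(X,t)=\Tr\psi(X-tI),\qquad \mathbf b(\theta)=(0,-b(\theta)),\qquad f=JF\otimes g .
\]
The function $\Psi$ is convex, because $\Tr\psi(Y)$ is the maximum of $\sum_i\psi(\langle Yv_i,v_i\rangle)$ over orthonormal bases $(v_i)$. By \eqref{slater} and \eqref{marg}, the left-hand side in (a) is the left-hand side of \eqref{mainineq}. The same identities, applied to $h_k$, $\varphi$ and $\bar b$, identify the right-hand sides. This proves \eqref{mainineq}.

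Suppose now that equality holds. Since $\psi\ge0$ tends to infinity in at least one direction, $\Psi$ is constant along a direction $(Y,s)$ if and only if $Y=sI$. The last part of Theorem~\ref{convex}, whose notation we use, thus applies to every $e=(Y,s)$ with $\Tr Y+s=0$.

For $s=0$ we have $e\cdot\mathbf b=0$, so $a_YJF=0$ for all traceless $Y$. For $e=(I,-K)$ we obtain a number $\kappa\in\CC$ with
\[
 (a_IJF)\otimes g-K\,JF\otimes(ag)=\kappa\,JF\otimes g,\qquad Kb(\theta)=K\bar b+\operatorname{Re}(\kappa e^{-i\theta}).
\]
Pair the first identity with a test function in one of the two variables. This gives $ag=\kappa_0g$ and $a_IJF=K\kappa_1JF$, where $\kappa=K(\kappa_1-\kappa_0)$. Write $\kappa_j=x_j+i\omega_j$ and $z_j=(x_j,\omega_j)$. Solving these first order equations, we find that $g$ is a multiple of $\pi(z_0)\varphi$ and that $JF$ is a multiple of \eqref{coh}. A Slater determinant determines the span of its entries, so all three conditions hold. They are also sufficient, because $|V_{\pi(z_0)\varphi}\pi(z_1)h_k(z)|=|V_\varphi h_k(z-z_1+z_0)|$.
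\end{proof}

\textit{Remark.} With $\psi(t)=|t|^p$ and $b=0$, Theorem~\ref{main} gives a sharp mean-dispersion inequality for every $p\ge1$:
\[
 \sum_{k<K}\int_{\R^2}|z|^p|V_gf_k(z)|^2\dd z\ge\pi^{-p/2}\sum_{k<K}\frac{\Gamma(k+1+p/2)}{k!}.
\]
The case $p=2$ reduces to the spectrum of the harmonic oscillator; see \cite{JP,BJO}. The use of the perimeter in \eqref{iso} was suggested by Talenti's symmetrization for the Monge--Amp\`ere equation~\cite{Ta}.

\section{Statement and proof of the convex uncertainty principle}\label{sec2}
On $\R^n$ let $a_j=x_j+\partial_j/(2\pi)$ be the annihilation operators, acting on tempered distributions, and let $a_e=\sum_je_ja_j$ for $e\in\R^n$. When $n=1$ we write $a=a_1$.

\begin{theorem}\label{convex}
Let $\Psi:\R^n\to[0,\infty)$ be convex, of at most polynomial growth, and let $b:[0,2\pi]\to\R^n$ be bounded and measurable. For every $f\in L^2(\R^n)$ with $\|f\|_2=1$,
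\begin{equation}\label{cvx}
 \avg\int_{\R^n}\Psi(x-b(\theta))|\F_\theta f(x)|^2\dd x\dd\theta\ge\int_{\R^n}\Psi(x-\bar b)\varphi(x)^2\dd x .
\end{equation}

Let $L$ be the space of vectors $v$ such that $\Psi(\,\cdot+tv)=\Psi$ for all $t\in\R$. If equality holds, then for every $e\in L^\perp$ there is $\kappa\in\CC$ such that
\[
 a_ef=\kappa f,\qquad e\cdot b(\theta)=e\cdot\bar b+\operatorname{Re}(\kappa e^{-i\theta})\quad\text{a.e.}
\]
\end{theorem}

\begin{proof}
Denote the left-hand side of \eqref{cvx} by $I(\Psi,b,f)$. We shall see that the two sides are the boundary mean and the central value of a subharmonic function on the unit disc.

\begin{itemize}
\item[(a)] Let $f,g$ be finite linear combinations of Hermite functions, and let $\chi$ be smooth, with all derivatives of at most polynomial growth. For $\zeta=re^{i\theta}$, $0\le r\le1$, put
\[
 E_\zeta[\chi;f,g]=\iint\chi\bigl(rx+\sqrt{1-r^2}\,y\bigr)\,\F_\theta f(x)\,\overline{\F_\theta g(x)}\,\varphi(y)^2\dd x\dd y .
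\]
We claim that this is a polynomial in $\zeta,\bar\zeta$, and that
\begin{equation}\label{der}
 2\partial_{\bar\zeta}E_\zeta[\chi;f,g]=\sum_jE_\zeta[\partial_j\chi;a_jf,g],\qquad
 2\partial_{\zeta}E_\zeta[\chi;f,g]=\sum_jE_\zeta[\partial_j\chi;f,a_jg].
\end{equation}
Consider the generating function
\[
 k_w(x)=\varphi(x)e^{2\pi w\cdot x-\pi w\cdot w/2}=\sum_\alpha\Bigl(\frac{\pi^{|\alpha|}}{\alpha!}\Bigr)^{1/2}w^\alpha h_\alpha(x),\qquad w\in\CC^n,
\]
where the dot product is bilinear. It satisfies $a_jk_w=w_jk_w$ and $\F_\theta k_w=k_{e^{-i\theta}w}$. Moreover $k_w(x)\overline{k_v(x)}=e^{\pi w\cdot\bar v}\varphi(x-(w+\bar v)/2)^2$, with $\varphi$ extended analytically. A Gaussian convolution now gives
\[
 E_\zeta[\chi;k_w,k_v]=e^{\pi w\cdot\bar v}\int_{\R^n}\chi(x)\,\varphi\Bigl(x-\frac{\bar\zeta w+\zeta\bar v}2\Bigr)^2\dd x .
\]
Differentiating and integrating by parts, we obtain \eqref{der} for $f=k_w$ and $g=k_v$. The claim follows by comparing Taylor coefficients in $w$ and $\bar v$.

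\item[(b)] Let $f$ be as in (a), not necessarily normalized. Assume that $b$ is a trigonometric polynomial and that $\Psi$ is smooth, with bounded derivatives of every positive order. Let $\beta$ be the harmonic extension of $b$ to the disc, and set
\[
 u(\zeta)=E_\zeta\bigl[\Psi(\,\cdot-\beta(\zeta));f,f\bigr],\qquad c(\zeta)=2\partial_{\bar\zeta}\beta(\zeta)\in\CC^n .
\]
Since $\beta$ is real and harmonic, $2\partial_\zeta\beta=\bar c$ and $\partial_\zeta c=0$. Two applications of \eqref{der} give
\begin{align*}
 2\partial_{\bar\zeta}u&=\sum_jE_\zeta\bigl[\partial_j\Psi(\,\cdot-\beta);(a_j-c_j)f,f\bigr],\\
 \Delta u&=\sum_{j,l}E_\zeta\bigl[\partial_j\partial_l\Psi(\,\cdot-\beta);(a_j-c_j)f,(a_l-c_l)f\bigr].
\end{align*}
In other words,
\begin{equation}\label{lap}
 \Delta u(\zeta)=\int_{\R^n}\langle H(x)q(x),q(x)\rangle\dd x\ge0,
\end{equation}
where
\[
 q_j=\F_\theta(a_j-c_j(\zeta))f,\qquad H(x)=\int_{\R^n}\nabla^2\Psi\bigl(rx+\sqrt{1-r^2}\,y-\beta(\zeta)\bigr)\varphi(y)^2\dd y\ge0 .
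\]
By Green's formula,
\begin{equation}\label{green}
 I(\Psi,b,f)-\|f\|_2^2\int_{\R^n}\Psi(x-\bar b)\varphi(x)^2\dd x=\frac1{2\pi}\int_{|\zeta|<1}\Delta u(\zeta)\log\frac1{|\zeta|}\dd^2\zeta\ge0 .
\end{equation}

\item[(c)] Let $\Psi,b,f$ be as in the statement; we may assume $I(\Psi,b,f)<\infty$. Let $\Psi_m$ be the convolution of $x\mapsto\inf_y(\Psi(y)+m|x-y|)$ with a smooth probability density supported in $\{|x|\le m^{-2}\}$. Then $\Psi_m$ is as in (b), convex, $m$-Lipschitz and invariant under $L$. Also $0\le\Psi_m\le\Psi+1/m$, and $\Psi_m\to\Psi$ pointwise.

Let $\mathsf k_j$ be the Fej\'er kernel. Let $b^{(j)}$ be the Fej\'er means of $b$, and put $f^{(j)}=\avg\mathsf k_j(s)\F_sf\dd s$, which is a finite linear combination of Hermite functions. Then $b^{(j)}\to b$ in $L^1$ and $f^{(j)}\to f$ in $L^2$. Jensen's inequality gives $I(\Psi_m,0,f^{(j)})\le I(\Psi_m,0,f)$. Since $\Psi_m$ is Lipschitz, the remaining term
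\[
 \avg\int_{\R^n}\bigl(\Psi_m(x-b(\theta))-\Psi_m(x)\bigr)|\F_\theta f(x)|^2\dd x\dd\theta
\]
is continuous in $(b,f)\in L^1\times L^2$. Hence $\limsup_jI(\Psi_m,b^{(j)},f^{(j)})\le I(\Psi,b,f)+1/m$. Taking $j$ large in terms of $m$, we find triples $(\Psi_m,b_m,f_m)$ as in (b) such that
\[
 b_m\to b\ \text{in }L^1,\qquad \bar b_m=\bar b,\qquad f_m\to f\ \text{in }L^2,\qquad \limsup_mI(\Psi_m,b_m,f_m)\le I(\Psi,b,f).
\]
\end{itemize}

Inequality \eqref{cvx} follows from \eqref{green} for these triples, by dominated convergence.

Suppose that equality holds, and give the objects in (b) an index $m$. By \eqref{green}, along a subsequence $\Delta u_m(\zeta)\to0$ for almost every $\zeta$. Fix such a point, with $0<|\zeta|<1$. Then $\beta_m(\zeta)\to\beta(\zeta)$ and $c_m(\zeta)\to c(\zeta)$, where $\beta$ is the Poisson integral of $b$ and $c=2\partial_{\bar\zeta}\beta$. Moving the derivatives onto the Gaussian, we see that $H_m\to H$ locally uniformly, where $H$ is defined using the distributional Hessian of $\Psi$.

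If $\langle H(x)v,v\rangle=0$ for some $x,v\in\R^n$, then the nonnegative measure $\partial_v^2\Psi$ vanishes. So $\Psi$ is affine on every line parallel to $v$, and $v\in L$ because $\Psi\ge0$. Thus $H(x)$ is positive definite on $L^\perp$, while every $H_m(x)$ annihilates $L$. It follows from \eqref{lap} that, for $e\in L^\perp$,
\[
 \F_\theta\bigl(a_e-e\cdot c_m(\zeta)\bigr)f_m\to0\qquad\text{in }L^2_{\rm loc}(\R^n).
\]
This sequence also converges to $\F_\theta(a_e-e\cdot c(\zeta))f$ in the sense of tempered distributions. Therefore $a_ef=(e\cdot c(\zeta))f$. As $f\ne0$, the number $\kappa=e\cdot c(\zeta)$ does not depend on $\zeta$, which means that $e\cdot\beta(\zeta)=e\cdot\bar b+\operatorname{Re}(\kappa\bar\zeta)$.
\end{proof}

\textit{Remark.} The form $E_\zeta$ describes a beam splitter of complex transmissivity $\zeta$ whose second input is the vacuum; a balanced beam splitter is the main tool in \cite{N}. For real $\zeta$ it is Mehler's formula.

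If $f=F\varphi$ and $F$ is real and lies in a Wiener chaos of the measure $\varphi^2\dd x$, then $|\F_\theta f|=|f|$. In that case \eqref{cvx} with $b=0$ reads $\mathbb E[\Psi F^2]\ge\mathbb E[\Psi]\,\mathbb E[F^2]$. For the first chaos this follows from Hu's inequality~\cite{Hu}. The closest result we know for higher chaoses is due to Malicet, Nourdin, Peccati and Poly~\cite{MNPP}, who use the Ornstein--Uhlenbeck semigroup to prove $\mathbb E\prod_iF_i^2\ge\prod_i\mathbb E F_i^2$.

\section{Statement and proof of the eigenvalue estimates}\label{sec3}

\begin{theorem}\label{eigen}
There is an absolute constant $c>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\Omega\subset\R^2$ is a convex body of perimeter $2\pi R$ and $\|g\|_2=1$, then for every $k\ge0$
\[
 1-\lambda_k(T^g_\Omega)\ge c\,(1+R)^{-5}\,\varepsilon_k(\pi R^2).
\]
\item[(ii)] If $d\ge1$, $\Omega\subset\R^{2d}$ is a convex body of mean width $2R$, and $\|f\|_2=\|g\|_2=1$, then
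\[
 \int_\Omega|V_gf(z)|^2\dd z\le1-c\,(1+R)^{-5}e^{-\pi R^2}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
The letters $c,C$ denote positive absolute constants. It suffices to prove (i) for $R\ge R_0$, with $R_0$ absolute. Indeed, a convex body with $R<R_0$ lies in a disc of radius $\pi R_0$, and the eigenvalues increase with the set.

Put $A=\pi R^2$, $K=k+1$ and $\delta=1-\lambda_k(T^g_\Omega)$. We may assume $\delta\le1/32$. Since $K\lambda_k\le|\Omega|\le A$, we have $K\le2A$. After a translation, $0\in\Omega\subset\{|z|\le\rho\}$ with $\rho=\pi R$. Let $E$ be the span of the first $K$ eigenfunctions, so that
\begin{equation}\label{small}
 \int_{\Omega^c}|V_gf|^2\dd z\le\delta\|f\|_2^2,\qquad f\in E.
\end{equation}
This property is preserved when the same time-frequency shift is applied to $g$ and $E$. We may therefore assume that $0$ is a median of both $|g|^2$ and $|\widehat g|^2$. The weight in Theorem~\ref{main} is unbounded, so we first truncate $g$ and $E$.

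\begin{itemize}
\item[(a)] Let $M=\lceil36\pi\rho^2\rceil$, let $P$ be the projection onto the span of $h_0,\dots,h_M$, and let $\eta=8\delta+4e^{-2A}$. We claim that
\begin{equation}\label{trunc}
 \|v-Pv\|_2^2\le\eta\qquad\text{if $v=g$ or $v$ is a unit vector of $E$.}
\end{equation}
Let $f\in E$ be a unit vector, and let $s,t$ be independent with densities $|f|^2,|g|^2$. By \eqref{marg} and \eqref{small}, $\mathbb P(|s-t|>\rho)\le\delta$. Since $0$ is a median of $t$, this gives $\mathbb P(|s|>\rho)\le2\delta$, and then $\mathbb P(|t|>2\rho)\le\delta/(1-2\delta)\le2\delta$. The same argument applies to the Fourier transforms.

Thus $|v|^2$ and $|\widehat v|^2$ have mass at most $2\delta$ outside $[-2\rho,2\rho]$. The mass of $\varphi^2$ outside $[-\rho,\rho]$ is at most $e^{-2\pi\rho^2}\le e^{-2A}$. Using \eqref{daub}, and \eqref{marg} with the window $\varphi$, we get
\[
 \sum_{j\ge0}\varepsilon_j(18\pi\rho^2)|\langle v,h_j\rangle|^2=\int_{|z|^2>18\rho^2}|V_\varphi v|^2\dd z\le4\delta+2e^{-2A}.
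\]
By Markov's inequality for the Poisson distribution, $\varepsilon_j(t)\ge1/2$ when $j\ge2t$. This proves \eqref{trunc}.

\item[(b)] For $R_0$ large we have $\eta\le1/2$. Hence $\|Pv\|_2^2\ge\|v\|_2^2/2$ for $v=g$ and for $v\in E$. Let $g'=Pg/\|Pg\|_2$, and let $f'_0,\dots,f'_{k}$ be an orthonormal basis of $PE$. By the orthogonality relations, $\|V_{Pg}Pf-V_gf\|_2\le2\sqrt\eta\,\|f\|_2$ for $f\in E$. Together with \eqref{small} this gives
\begin{equation}\label{out}
 \int_{\Omega^c}|V_{g'}f'_j|^2\dd z\le36\eta .
\end{equation}

\item[(c)] Identify $z$ with $x+i\omega$. Since $ah_j=\sqrt{j/\pi}\,h_{j-1}$, the operator $a$ preserves the range of $P$ and has norm $\sqrt{M/\pi}$ there. The normally ordered form of $\pi(z)$ yields
\[
 |V_{g'}f'_j(z)|=e^{-\pi|z|^2/2}\,\bigl|\langle e^{\pi\bar za}f'_j,e^{-\pi\bar za}g'\rangle\bigr|\le\exp\bigl(-\pi|z|^2/2+2\sqrt{\pi M}\,|z|\bigr).
\]
The right-hand side is at most $e^{-\pi|z|^2/4}$ when $\pi|z|^2\ge64M$. Consequently
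\begin{equation}\label{far}
 \int_{\pi|z|^2\ge64M}|z|\,|V_{g'}f'_j(z)|^2\dd z\le Ce^{-16M}\le C\eta .
\end{equation}
\end{itemize}

Apply Theorem~\ref{main} to $g'$ and the $f'_j$, with $\psi(t)=t_+$ and with $b\ge0$ the support function of $\Omega$. Then $\sigma_b=0$ on $\Omega$ and $\sigma_b(z)\le|z|$ everywhere. By \eqref{out} and \eqref{far}, the left-hand side of \eqref{mainineq} is at most $CK\sqrt M\,\eta\le CR^3\eta$.

To estimate the right-hand side, define $R_1$ by $\pi R_1^2=A+1$. If $\theta^2\le(R_1-R)/R_1$, then $R_1\cos\theta-R\ge(R_1-R)/2$. Hence, for $|z|\ge R_1$,
\[
 \sigma_R(z)\ge\frac1{2\pi}(R_1-R)^{3/2}R_1^{-1/2}\ge cR^{-2}.
\]
The term of index $k$ alone is therefore at least $cR^{-2}\varepsilon_k(A+1)$, and $\varepsilon_k(A+1)\ge e^{-1}\varepsilon_k(A)$. We conclude that
\[
 8\delta+4e^{-2A}=\eta\ge cR^{-5}\varepsilon_k(A).
\]
Since $\varepsilon_k(A)\ge e^{-A}$, the term $4e^{-2A}$ can be absorbed if $R_0$ is large. This proves (i).

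For (ii), identify $\R^{2d}$ with $\CC^d$. The support function of $\Omega$ has mean $R$ on the unit sphere, hence mean at most $R$ on the unit circle of some complex line. Unitary maps are symplectic, so by metaplectic covariance we may assume that this line is the $(x_1,\omega_1)$-plane. Then $\Omega\subset\Omega_1\times\CC^{d-1}$, where $\Omega_1$ is convex and has perimeter at most $2\pi R$. Take Schmidt decompositions $f=\sum_i\sqrt{p_i}\,f_i\otimes u_i$ and $g=\sum_j\sqrt{q_j}\,g_j\otimes v_j$ in $L^2(\R)\otimes L^2(\R^{d-1})$. The orthogonality relations give
\[
 \int_{\Omega}|V_gf|^2\dd z\le\sum_{i,j}p_iq_j\int_{\Omega_1}|V_{g_j}f_i|^2\dd x_1\dd\omega_1,
\]
and we apply (i) with $k=0$.
\end{proof}

We turn to the plunge region. Its size is measured by $\Tr\Phi(T^g_\Omega)$, where $\Phi$ is concave and vanishes at $0$ and $1$. For example, $\Phi(t)=-t\log t-(1-t)\log(1-t)$ gives the entanglement entropy of the Weyl--Heisenberg ensemble with window $g$; see \cite{Ab1}. Under regularity assumptions, Oldfield~\cite{O} showed that such traces grow like the length of the boundary, and expressed the coefficient in terms of the window. Theorem~\ref{convex} identifies the best window for discs.

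\begin{theorem}\label{plunge}
Let $\Phi\not\equiv0$ be concave and H\"older continuous on $[0,1]$, with $\Phi(0)=\Phi(1)=0$. If $\|g\|_2=1$ and $g$ is not a multiple of a time-frequency shift of $\varphi$, then
\[
 \liminf_{R\to\infty}\frac{\Tr\Phi(T^g_{B_R})}{2\pi R}>\lim_{R\to\infty}\frac{\Tr\Phi(T^\varphi_{B_R})}{2\pi R}=\int_\R\Phi\Bigl(\int_y^\infty\varphi(t)^2\dd t\Bigr)\dd y .
\]
\end{theorem}

\begin{proof}
Put $G_\theta(y)=\int_y^\infty|\F_\theta g|^2$ and $G(y)=\int_y^\infty\varphi^2$.

\begin{itemize}
\item[(a)] Let $N$ be a Poisson variable of mean $\pi R^2$, and let $Y=(N-\pi R^2)/(2\pi R)$. By \eqref{daub}, $\Tr\Phi(T^\varphi_{B_R})=2\pi R\int_\R\Phi(\mathbb P(Y>y))\dd y$. As $R\to\infty$, the law of $Y$ tends to $\varphi^2\dd t$ and $\mathbb Ee^{|Y|}$ stays bounded. Dominated convergence gives the stated limit.

\item[(b)] We derive Oldfield's coefficient as a lower bound, with no assumption on $g$. Since $\Phi\ge0$,
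\[
 \Tr\Phi(T^g_{B_R})=\int_{\R^2}\langle\Phi(T^g_{B_R})\pi(z)g,\pi(z)g\rangle\dd z=\int_{\R^2}\langle\Phi(T^g_{B_R-z})g,g\rangle\dd z .
\]
Write $z=(R-s)e_\theta$ with $s<R$. For fixed $s$ and $\theta$, the indicator of $B_R-z$ tends a.e.\ to that of the half-plane $\{w:w\cdot e_\theta<s\}$. Hence $T^g_{B_R-z}$ converges strongly. By \eqref{marg}, the limit is $\F_\theta^{-1}G_\theta(\,\cdot-s)\F_\theta$, where the middle factor acts by multiplication. The integrand thus tends to $\int\Phi(G_\theta(x-s))|\F_\theta g(x)|^2\dd x$. Since $\mathrm dz=(R-s)\dd s\dd\theta$, Fatou's lemma gives
\[
 \liminf_{R\to\infty}\frac{\Tr\Phi(T^g_{B_R})}{2\pi R}\ge\avg\int_\R\Phi(G_\theta(y))\dd y\dd\theta .
\]

\item[(c)] For $0<\tau<1$ let $\Phi_\tau(t)=\min(t,\tau)-t\tau$ and $\psi_\tau(x)=(1-\tau)x_++\tau(-x)_+$. Let $b(\theta)$ be the least $y$ with $G_\theta(y)=\tau$. This function is measurable and bounded, because $\theta\mapsto\F_\theta g$ is continuous in $L^2$. Splitting the integral at $b(\theta)$, we find
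\[
 \int_\R\Phi_\tau(G_\theta(y))\dd y=\int_\R\psi_\tau(x-b(\theta))|\F_\theta g(x)|^2\dd x .
\]
Likewise $\int\Phi_\tau(G)=\min_m\int\psi_\tau(x-m)\varphi(x)^2\dd x$, the minimum being attained where $G(m)=\tau$. Apply Theorem~\ref{convex} with $\Psi=\psi_\tau$. Here $L=\{0\}$ and $g$ is not an eigenfunction of $a$, so the inequality is strict:
\[
 \avg\int_\R\Phi_\tau(G_\theta(y))\dd y\dd\theta>\int_\R\Phi_\tau(G(y))\dd y .
\]
\end{itemize}

Finally, $\Phi=\int_{(0,1)}\Phi_\tau\dd\nu(\tau)$, where $\nu=-\Phi''$ is a nonzero positive measure. Integrating (c) against $\nu$ and using (a) and (b) completes the proof.
\end{proof}

\textit{Remark.} Theorems~\ref{main} and~\ref{convex} are exact. Theorem~\ref{eigen} is sharp only up to a polynomial factor in $R$, and Theorem~\ref{plunge} is asymptotic. We do not know whether
\[
 \sum_{k<K}\lambda_k(T^g_\Omega)\le\sum_{k<K}\lambda_k(T^\varphi_{B_R})
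\]
holds for every $K$, every window and every convex body of perimeter $2\pi R$.

\end{document}
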